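# The Hessian of a Complete Intersection Cubic via Parseval's Identity

Claude

*Autonomous unpublished manuscript*

*Abstract.* Wilson proved that the cofactors of the Hessian matrix of the cubic form of a complete intersection threefold in a product of three projective spaces have coefficients of fixed sign, as polynomials in the coordinates and the multidegrees. We deduce this theorem from one application of Parseval's identity, which also gives a subtraction-free formula for every coefficient. We then prove the accompanying positivity statement for the Hessian determinant, whose original derivation contains a gap, and give a short proof of Wilson's formula for the curvature tensor of the Hessian metric.

*Keywords:* ternary cubics, Hessian, coefficientwise positivity, Parseval's identity

## INTRODUCTION.

Fix positive integers $d_1,d_2,d_3$ with sum $r+3$. Take indeterminates $a_j,b_j,c_j$ for $0\le j\le r$, and put
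$$L_j=a_jz_1+b_jz_2+c_jz_3,\qquad (x_1,x_2,x_3)=(a_0,b_0,c_0).$$
We study the ternary cubic
$$F(x_1,x_2,x_3)=[z_1^{d_1}z_2^{d_2}z_3^{d_3}]\;L_0^3L_1\cdots L_r ,$$
where square brackets extract a coefficient. Let $F_{pq}$ be its second partial derivatives in $x$, let $B_{pq}$ be the cofactors of the matrix $(F_{pq})$, and let $H=\det(F_{pq})$. All of these are polynomials in the $a_j,b_j,c_j$. We write $G\succeq0$ if every non-zero coefficient of the polynomial $G$ is positive.

The main theorem of [Wilson 06], Theorem 3.1 in the preprint numbering which we use throughout, says that
$$-B_{pp}\succeq0,\qquad B_{pq}\succeq0\quad(p\ne q).$$
Section 1 contains a short proof, which quotes no other result. The idea is to sum a cofactor over all $(d_1,d_2,d_3)$ with $r$ fixed. This loses nothing, since different summands have different multidegrees. By Parseval's identity, the sum is the mean value of a trigonometric expression with no minus signs in it.

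Sections 2 and 3 treat the other two theorems of [Wilson 06], and neither is needed for Section 1. In Section 2 we prove that $H\succeq0$. Wilson's deduction of this from the cofactor theorem uses an incorrect cancellation principle, so a new argument is required. In Section 3 we rederive his expression for the curvature tensor in terms of the $S$-invariant.

## 0. BACKGROUND AND EARLIER WORK.

When the $(a_j,b_j,c_j)$ with $j\ge1$ are the tridegrees of the equations of a complete intersection threefold in $\mathbf P^{d_1}\times\mathbf P^{d_2}\times\mathbf P^{d_3}$, the cubic $F$ is the intersection form on the span of the three hyperplane classes. Such cubics serve as test cases for the questions on the curvature of Kähler moduli raised in [Wilson 04]. The Hodge index theorem controls the signs of the *values* of $B_{pp}$ and $H$ at non-negative arguments. The statements about *coefficients* are stronger.

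The only earlier proof of the cofactor theorem known to me is Wilson's. It splits each cofactor according to the monomials in $x$, and then according to certain parities. In each case a coefficient is written as a difference of sums of products of three binomial coefficients, and its sign is found by rearranging and pairing terms. Several cases are worked out and the rest are left to the reader. In the proof below, $x$ is just one more triple $(a_j,b_j,c_j)$, diagonal and off-diagonal cofactors are handled together, and neither the parity cases nor the binomial inequalities arise.

The tools are not new. Proving positivity by expanding into products of sines and cosines with non-negative means is familiar from the correlation inequalities for plane rotators [Ginibre 70]; see [Tokushige 24] for a combinatorial counterpart. Similar torus integrals are used to count orientations of graphs with given out-degrees, for instance in [Isaev, Iyer & McKay 19]. Section 2 uses the symbolic expression for the Hessian and a polarization operator, both from classical invariant theory.

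Sections 1 and 2 both start from the following formula, obtained by differentiating the definition of $F$ twice:
$$F_{pq}=6\,[z_1^{d_1}z_2^{d_2}z_3^{d_3}]\;z_pz_q\,Q,\qquad\text{where } Q=L_0L_1\cdots L_r. \tag{1}$$
We do not assume that $F$ is non-degenerate.

## 1. THE SIGNS OF THE COFACTORS.

Let $\mu(k,l)$ be the mean value of $\cos^k\theta\,\sin^l\theta$ over the circle. It is positive if $k$ and $l$ are both even. Otherwise it is zero, by the symmetries $\theta\mapsto-\theta$ and $\theta\mapsto\pi-\theta$.

**Theorem 1.1.** *We have $-B_{pp}\succeq0$ for all $p$, and $B_{pq}\succeq0$ for all $p\neq q$.*

*Proof.* For $p,q\in\{1,2\}$, possibly equal, put
$$C_{pq}=F_{3p}F_{3q}-F_{33}F_{pq}.$$
Then $C_{11}=-B_{22}$ and $C_{12}=B_{12}$. Since we may permute the three indices, it is enough to prove that $C_{pq}\succeq0$.

Write $Q(z_1,z_2,1)=\sum_{m\in\mathbf Z^2}Q_m\,z_1^{m_1}z_2^{m_2}$. With $e_1=(1,0)$ and $e_2=(0,1)$, set
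$$T_m=Q_{m-e_p}Q_{m-e_q}-Q_m\,Q_{m-e_p-e_q}.$$
By (1), $C_{pq}=36\,T_{(d_1,d_2)}$. Now $Q_m$ is homogeneous of bidegree $m$ in $(a_0,\dots,a_r)$ and $(b_0,\dots,b_r)$, so $T_m$ is homogeneous of bidegree $2m-e_p-e_q$. Hence no two of the $T_m$ share a monomial, and it suffices to show that $\sum_mT_m\succeq0$.

Give the $a_j,b_j,c_j$ real values, put $z=(e^{i\theta_1},e^{i\theta_2},1)$, and let $\langle\ \rangle$ denote the mean over $\theta_1,\theta_2$. Parseval's identity gives
$$\sum_m Q_mQ_{m-k}=\big\langle\cos(k\cdot\theta)\,|Q|^2\big\rangle\qquad(k\in\mathbf Z^2).$$
Subtract the case $k=e_p+e_q$ from the case $k=e_p-e_q$. Since $\cos(\theta_p-\theta_q)-\cos(\theta_p+\theta_q)=2\sin\theta_p\sin\theta_q$ and $|Q|^2=\prod|L_j|^2$, we obtain the polynomial identity
$$\sum_mT_m=2\,\Big\langle \sin\theta_p\sin\theta_q\prod_{j=0}^r\Big((a_j\cos\theta_1+b_j\cos\theta_2+c_j)^2+(a_j\sin\theta_1+b_j\sin\theta_2)^2\Big)\Big\rangle. \tag{2}$$
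When the right-hand side is multiplied out, each coefficient is a sum of products $\mu(k,l)\,\mu(k',l')$, and so is non-negative. ∎

The same identity gives the coefficients themselves, and shows which of them vanish. Put $(n_1,n_2)=e_p+e_q$. Call a monomial *admissible* for $C_{pq}$ if it is quadratic in each triple $(a_j,b_j,c_j)$, $0\le j\le r$, and has bidegree $(2d_1-n_1,\,2d_2-n_2)$. No other monomial can occur in $C_{pq}$.

**Corollary 1.2.** *Suppose that an admissible monomial contains $u$ factors of the form $a_jb_j$, $v$ of the form $a_jc_j$ and $w$ of the form $b_jc_j$. Its coefficient in $C_{pq}$ is*
$$72\cdot2^{u+v+w}\sum_{k=0}^u\binom uk\,\mu(u+v-k,\;k+n_1)\;\mu(u+w-k,\;k+n_2).$$
*This is zero if $p\ne q$ and $u=0$, and strictly positive in all other cases.*

*Proof.* The $j$th factor in (2) equals
$$a_j^2+b_j^2+c_j^2+2a_jb_j(\cos\theta_1\cos\theta_2+\sin\theta_1\sin\theta_2)+2a_jc_j\cos\theta_1+2b_jc_j\cos\theta_2,$$
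so the formula follows from the binomial theorem. Admissibility gives $u+v\equiv n_1\equiv n_2\equiv u+w\pmod 2$. The $k$th term is therefore non-zero exactly when $k\equiv n_1\pmod 2$, and $n_1$ is odd exactly when $p\ne q$. ∎

**Example 1.3.** Take $(d_1,d_2,d_3)=(2,1,1)$, so that $r=1$, and write $a,b,c$ for $a_1,b_1,c_1$. Then
$$F=6a\,x_1x_2x_3+3b\,x_1^2x_3+3c\,x_1^2x_2,\qquad -B_{22}=36(ax_2+bx_1)^2.$$
The monomial $ab\,x_1x_2$ has $(u,v,w)=(2,0,0)$. The corollary gives its coefficient in $-B_{22}$ as $288\,(\frac18\cdot\frac12+\frac38\cdot\frac12)=72$, as it should.

## 2. THE HESSIAN DETERMINANT.

Theorem 3.2 of [Wilson 06] states that $H\succeq0$. The argument in the preprint first notes that $F_{12}H=B_{13}B_{23}-B_{12}B_{33}\succeq0$. It then removes the factor $F_{12}$, on the grounds that $f\succeq0$ and $fg\succeq0$, with $f\neq0$, imply $g\succeq0$. This implication fails, as is shown by
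$$(1+t)(2-t+2t^2)=2+t+t^2+2t^3 .$$
The theorem is nevertheless true. We shall reduce it by induction to the following inequality, whose proof combines two standard devices: a telescoping sum, and a comparison across a single change of sign.

**Lemma 2.1.** *Let $m\ge1$, and write $y=2i-m$. Then $\displaystyle\sum_{i=0}^m\binom mi^3(3y^2-m)>0$.*

*Proof.* Put $t_i=\binom mi^3\,i^3\,(2i-m-1)$. Then $t_0=t_{m+1}=0$ and $t_{i+1}=\binom mi^3(m-i)^3(y+1)$. Substituting $i=(m+y)/2$ gives
$$4(t_i-t_{i+1})=\binom mi^3\Big(m^2(3y^2-m)-y^2(3m-y^2)\Big).$$
Summing over $i$, we find that
$$m^2\sum_i\binom mi^3(3y^2-m)=\sum_i\binom mi^3y^2(3m-y^2).$$

Let $\gamma>0$ be the least value of $\binom mi^2$ among those $i\in\{0,\dots,m\}$ with $y^2\le3m$. Since $\binom mi$ decreases as $|y|$ grows, we have $\big(\binom mi^2-\gamma\big)(3m-y^2)\ge0$ for every $i$. The last sum is therefore at least
$$\gamma\sum_i\binom mi(3my^2-y^4)=\gamma\,2^m\big(3m^2-(3m^2-2m)\big)>0 .$$
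Here we have used that a sum of $m$ independent random signs has second moment $m$ and fourth moment $3m^2-2m$. ∎

**Theorem 2.2.** *We have $H\succeq0$.*

*Proof.* Let $Z=(z_{kp})$ be a $3\times3$ matrix of indeterminates, and put $\Delta=(\det Z)^2$ and $\Pi_p=z_{1p}z_{2p}z_{3p}$. For $d\in\mathbf Z^3$ and a polynomial $G$ in the $z_{kp}$, let $\Lambda_d(G)$ be the coefficient of $\Pi^d=\Pi_1^{d_1}\Pi_2^{d_2}\Pi_3^{d_3}$ in $G$. Apply (1) three times, once with each row of $Z$ as the variables. This gives
$$H=\frac16\sum_{\sigma,\tau\in S_3}\operatorname{sgn}(\sigma\tau)\prod_{k=1}^3F_{\sigma(k)\tau(k)}=36\,\Lambda_d\Big(\Delta\prod_{k=1}^3Q(z_{k1},z_{k2},z_{k3})\Big).$$
Define polynomials $E_{\alpha\beta\gamma}$ in the $z_{kp}$ by
$$\prod_{k=1}^3(az_{k1}+bz_{k2}+cz_{k3})=\sum_{\alpha+\beta+\gamma=3}E_{\alpha\beta\gamma}\,a^\alpha b^\beta c^\gamma. \tag{3}$$
Each coefficient of $H$ then has the form $36\,\Lambda_d(\Delta M)$, where $M$ is a product of $r+1$ of the $E$'s. We prove by induction on $n\geq 0$ that $\Lambda_d(\Delta M)\ge0$ for every $d\in\mathbf Z^3$ and every product $M$ of $n$ of the $E$'s.

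*Suppose first that some factor of $M$ is not $E_{111}$.* Permuting the columns of $Z$ fixes $\Delta$, so we may assume that this factor is
$$E_{300}=\Pi_1\qquad\text{or}\qquad E_{210}=\Pi_1\sum_k z_{k2}/z_{k1}.$$
Let $M'$ be the product of the other $n-1$ factors, and put $d'=d-(1,0,0)$. We may assume $d_1\ge1$, since otherwise $\Lambda_d(\Delta M)=0$. For the factor $E_{300}$ we have $\Lambda_d(\Delta M)=\Lambda_{d'}(\Delta M')\ge0$ by induction.

For the factor $E_{210}$ we use the polarization operator $D=\sum_kz_{k2}\,\partial/\partial z_{k1}$. For any polynomial $G$,
$$d_1\,\Lambda_d(E_{210}\,G)=\Lambda_{d'}(DG),$$
because each side is $d_1$ times the sum of the coefficients in $G$ of the three monomials $\Pi^{d'}z_{k1}/z_{k2}$. Now $D\det Z$ is a determinant with two equal columns, so $D\Delta=0$. Hence
$$d_1\,\Lambda_d(\Delta M)=\Lambda_{d'}(\Delta\cdot DM').$$
On the left side of (3), $D$ acts as $a\,\partial/\partial b$. It therefore sends each $E$ to a non-negative multiple of another $E$. By the Leibniz rule, $DM'$ is a non-negative combination of products of $n-1$ of the $E$'s, and the induction hypothesis applies.

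*Suppose now that $M=E_{111}^n$,* which includes the case $n=0$. Then $\Delta M$ is homogeneous of degree $n+2$ in each column of $Z$. We may therefore assume that $d=(m,m,m)$ with $3m=n+2$. Let $U$ and $V$ be the sums of the monomials $z_{1\sigma(1)}z_{2\sigma(2)}z_{3\sigma(3)}$ over the even and the odd permutations $\sigma$ respectively. Then
$$\Delta M=(U-V)^2(U+V)^n=\sum_{k+l=3m}\frac{n!}{k!\,l!}\big((k-l)^2-3m\big)\,U^kV^l .$$

Each variable lies in exactly one monomial of $U$ and one of $V$, and each of the nine such pairs of monomials shares exactly one variable. So a product of these six monomials equals $\Pi^d$ precisely when those of $U$ have a common exponent $i$, those of $V$ have a common exponent $j$, and $i+j=m$. It follows that $\Lambda_d(U^kV^l)$ equals $k!\,l!/(i!\,j!)^3$ if $(k,l)=(3i,3j)$, and is zero otherwise. Therefore
$$\Lambda_d(\Delta M)=\frac{3\,n!}{(m!)^3}\sum_{i=0}^m\binom mi^3\big(3(2i-m)^2-m\big),$$
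which is positive by Lemma 2.1. ∎

## 3. THE CURVATURE TENSOR.

In this section $f$ is an arbitrary real ternary cubic, $A=(f_{ij})$ is its Hessian matrix, and $B$ is the adjugate of $A$. The Hessian metric is $g=-A/6$, defined where $h=\det g\ne0$.

We quote two facts, on which [Wilson 06] also draws. The first is the general formula for the curvature of a Hessian metric [Totaro 04], which here reads
$$R_{ijkl}=-\frac1{144}\sum_{p,q}g^{pq}\,(f_{jlp}f_{ikq}-f_{ilp}f_{jkq}).$$
The second is that the $SL_3$-invariants of degree four of a ternary cubic are the multiples of Aronhold's invariant $S$ (see [Sturmfels 93]). We normalize it by $S(6x_1x_2x_3)=1$.

The following is Theorem 1.3 of [Wilson 06], in polarized form.

**Theorem 3.1.** *For tangent vectors $\xi,\eta,\zeta,\omega$ at a point $x$ with $h\neq0$,*
$$-4h\,R(\xi,\eta,\zeta,\omega)=S\,\det(x,\xi,\eta)\,\det(x,\zeta,\omega).$$

*Proof.* Let $v(\xi,\eta)$ be the vector with entries $\sum_{i,j}f_{ijp}\,\xi_i\eta_j$. Since $hg^{-1}=B/36$, the quantity $K=-4\cdot6^4\,h\,R(\xi,\eta,\zeta,\omega)$ is given by
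$$K=v(\eta,\omega)^TB\,v(\xi,\zeta)-v(\xi,\omega)^TB\,v(\eta,\zeta).$$
This is alternating in $(\xi,\eta)$ and in $(\zeta,\omega)$, and symmetric in the two pairs. Hence $K=(\xi\times\eta)^TN\,(\zeta\times\omega)$ for a symmetric matrix $N$, whose entries are quadratic in $x$ and quartic in the coefficients of $f$.

Euler's formula gives $v(x,\zeta)=A\zeta$. For $\xi=x$ we therefore have
$$K=\det A\,\big(v(\eta,\omega)\cdot\zeta-v(\eta,\zeta)\cdot\omega\big)=0.$$
Thus $N$ annihilates $x^\perp$, and so $N=\lambda\,xx^T$ for $x\ne0$. From $x_2^2N_{11}=x_1^2N_{22}$ we see that $x_1^2$ divides $N_{11}$. Hence $\lambda$ is independent of $x$, and is a quartic polynomial in the coefficients of $f$.

We now have $K=\lambda\det(x,\xi,\eta)\det(x,\zeta,\omega)$. Both $K$ and the determinants are unchanged by unimodular changes of coordinates, so $\lambda$ is a constant multiple of $S$. For $f=6x_1x_2x_3$ we find $N_{33}=-36B_{33}=6^4x_3^2$, and so $\lambda=6^4S$. ∎

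The vanishing of $K$ in the radial direction is the algebraic counterpart of the warped product description of the metric in [Totaro 04].

## 4. CONCLUDING REMARKS.

The proof of Theorem 1.1 makes no real use of there being three projective spaces. For a complete intersection threefold in a product of any number of them, set one variable $z_i$ equal to $1$ and put all the others on the unit circle. The same argument then gives $F_{ip}F_{iq}-F_{ii}F_{pq}\succeq0$ for all $p,q\ne i$.

Wilson also conjectures that $S\succeq0$ and $9H^2-6^6SF^2\succeq0$ for the cubics $F$ considered here. These expressions have degrees four and six in the coefficients of $F$, whereas the cofactors and $H$ have degrees two and three. We do not prove either conjecture.
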